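# An elementary proof of the entropy formula for surface diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zang proved that a $C^r$ surface diffeomorphism with $h_{\rm top}(f)\ge\lambda^+(f)/r$ satisfies $h_{\rm top}(f)=\lim\frac1n\log\int\|Df^n_x\|\,dx$. We give a short, self-contained proof that uses no invariant measures, no Pesin theory and no Yomdin–Burguet reparametrization lemma. For the upper bound we count the leaves of a tree of dyadic intervals in two ways. This works in every dimension and for noninvertible maps. For the lower bound we count the regions cut out by preimages of random circles. This needs only $C^1$ regularity.

## 1. Introduction

Let $M$ be a smooth compact Riemannian manifold without boundary, and let $r>1$ be a real number. For a $C^1$ map $f:M\to M$ put
$$h=h_{\rm top}(f),\qquad \lambda=\lambda^+(f)=\lim_{n\to\infty}\frac1n\log\max_{x}\|Df^n_x\|,\qquad a_n=\int_M\|Df^n_x\|\,dx .$$
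Here $dx$ is the Riemannian volume, whose normalization does not affect growth rates.

**Theorem A** (Zang [Z, Theorem A]). *Let $f$ be a $C^r$ diffeomorphism of a compact surface, with $r>1$ and $h\ge\lambda/r$. Then*
$$h=\lim_{n\to\infty}\frac1n\log a_n .$$

### Previous results

Using Pesin theory, Przytycki [P] bounded the entropy of a $C^r$ diffeomorphism, $r>1$, by the growth rate of $\int\|(Df^n_x)^\wedge\|\,dx$, where $\wedge$ denotes the action on the exterior algebra. Newhouse [N] bounded the entropy of $C^r$ maps by the volume growth of submanifolds. In the other direction, Yomdin [Y] showed that lengths of iterated $C^r$ curves grow at rate at most $h+\max\{\lambda,0\}/r$. Kozlovski [K] showed that Przytycki's bound is an equality for $C^\infty$ maps.

Zang's main step replaces Yomdin's sum by $\max\{h,\lambda/r\}$ for surface diffeomorphisms. That proof, the only earlier one I know of, builds on work of Buzzi–Crovisier–Sarig [BCS] and Burguet [B1, B2]. It quotes two reparametrization lemmas of Burguet and splits orbits into geometric, neutral, trapping and tail times. It then removes an error term using limits of empirical measures on the projective tangent bundle, Oseledets' theorem and an analysis of periodic sources. The lower bound in [Z] uses a lemma of Przytycki from Pesin theory, Katok's entropy formula and the variational principle.

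### What is new

We deduce Theorem A from two statements, both proved here from the definition of entropy.

Call a set $B\subset M$ *$(n,\varepsilon)$-small for $f$* if $\operatorname{diam}f^j(B)\le\varepsilon$ for $0\le j<n$. Let $R_n(f,\varepsilon)$ be the least number of such sets that cover $M$. Recall [KH, §3.1] that
$$h_{\rm top}(f)=\sup_{\varepsilon>0}\lim_{n\to\infty}\frac1n\log R_n(f,\varepsilon),\qquad h_{\rm top}(f^p)=p\,h_{\rm top}(f).$$
Let $V_n$ be the supremum of $\operatorname{length}(f^n\circ\sigma)$ over all curves $\sigma:[0,1]\to M$ of $C^r$ size at most $1$, as defined in Section 2. Length is counted with multiplicity.

**Theorem 1.** *Let $f$ be any $C^r$ self-map, $r>1$, of a compact manifold of any dimension. Then $a_n\le CV_n$ for a constant $C$ independent of $n$, and*
$$\limsup_{n\to\infty}\frac1n\log V_n\le\max\{h,\lambda/r\}.$$

**Theorem 2.** *Let $M$ be a compact surface and $\varepsilon>0$. There is $C=C(M,\varepsilon)$ such that, for every $C^1$ diffeomorphism $f$ of $M$ and every $n\ge1$,*
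$$R_n(f,\varepsilon)\le Cn^2\max_{0\le k\le n}a_k .$$

Theorem 1 extends [Z, Theorems 2.1 and 2.2], which require a surface, an invertible map, and embedded curves with speed bounded below. Theorem 2 is a finite-time $C^1$ form of Przytycki's inequality on surfaces. Apart from the Whitney embedding and tubular neighbourhood theorems, the tools are the chain rule, Rolle's theorem, Lagrange interpolation and the area formula.

Several ideas are borrowed. Cutting curves into pieces of unit $C^r$ size and comparing them with polynomials is due to Yomdin [Y]; see also Gromov [G]. Distinguishing two kinds of times comes from [BCS, B1, Z], and trees of reparametrizations appear in [B2]. The proof of Theorem 2 combines Crofton-type averaging with a count of regions, in the spirit of entropy bounds for polygon exchanges [GH].

The main new idea is to bound the growth rate $w$ of the number of unit pieces *in terms of itself*. If $w>\max\{0,\lambda/r\}$, then branches of the tree that spend a definite fraction of their time branching at rate at most about $\lambda/r$ are too few to produce the rate $w$. The remaining branches are counted by entropy.

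## 2. Two calculus lemmas

In Sections 2 and 3 we embed $M$ smoothly in some $\mathbb R^d$ and use the induced metric. This changes $a_n$ and all lengths by bounded factors, and it does not change $h$ or $\lambda$.

Write $r=q+\alpha$ with $q\ge1$ an integer and $0<\alpha\le1$. A *curve* is a $C^q$ map $\gamma:[0,1]\to\mathbb R^d$ whose $q$-th derivative is $\alpha$-Hölder. It need not be injective or immersed. Let $[\gamma]$ be the $\alpha$-Hölder constant of $\gamma^{(q)}$. The *$C^r$ size* of $\gamma$ is the seminorm
$$\|\gamma\|=\max\bigl\{\|\gamma'\|_\infty,\dots,\|\gamma^{(q)}\|_\infty,[\gamma]\bigr\}.$$
For an interval $I\subset[0,1]$, let $\gamma_I$ be the composition of $\gamma$ with the increasing affine map of $[0,1]$ onto $\bar I$. Then
$$\|\gamma_I\|\le|I|\,\|\gamma\|,\qquad[\gamma_I]\le|I|^r\,[\gamma].\tag{1}$$
We call $\gamma$ *unit* if $\|\gamma\|\le1$, and *unit on $I$* if $\|\gamma_I\|\le1$. By (1), the curves of any $C^r$-bounded family split into a bounded number of unit curves. So Theorem 1 applies to every such family.

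The first lemma says that the size of a small curve grows almost as it would under a linear map.

**Lemma 1.** *Let $g:M\to M$ be $C^r$ and let $L=\max_x\|Dg_x\|$. There is $K=K(g)$ such that every unit curve $\gamma$ in $M$ satisfies*
$$\|g\circ\gamma\|\le L\|\gamma\|+K\|\gamma\|^{1+\alpha}.$$

*Proof.* Let $\pi$ be the nearest-point projection onto $M$. Extend $g$ to a compactly supported $C^r$ map $G:\mathbb R^d\to\mathbb R^d$ equal to $g\circ\pi$ near $M$. For $x\in M$, the map $D\pi_x$ is the orthogonal projection onto $T_xM$. Hence $A=DG_{\gamma(0)}$ has norm at most $L$.

Put $s=\|\gamma\|\le1$. For $1\le k\le q$, the chain rule writes $(g\circ\gamma-A\gamma)^{(k)}$ as the sum of $(DG_\gamma-A)\gamma^{(k)}$ and a bounded number of terms
$$D^iG_\gamma\bigl(\gamma^{(k_1)},\dots,\gamma^{(k_i)}\bigr),\qquad 2\le i\le k,\quad 1\le k_1,\dots,k_i\le k.$$
We estimate these in the submultiplicative norm $|u|_\alpha$, the sum of $\|u\|_\infty$ and the $\alpha$-Hölder constant of $u$. For $1\le i\le q$, the map $D^iG$ is bounded and $\alpha$-Hölder. Since $\gamma$ is $s$-Lipschitz,
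$$|D^iG_\gamma|_\alpha=O(1),\qquad|DG_\gamma-A|_\alpha=O(s^\alpha),$$
with constants independent of $\gamma$. Also $|\gamma^{(i)}|_\alpha\le2s$ for $1\le i\le q$. So every term is $O(s^{1+\alpha})$, and $\|g\circ\gamma-A\gamma\|\le Ks^{1+\alpha}$. Finally, $\|A\gamma\|\le Ls$. ∎

The second lemma says that a curve close to a nonconstant polynomial visits a tiny set in only a few places.

**Lemma 2.** *Given $\beta,\delta>0$, there is $\varepsilon>0$ with the following property. Let $\gamma$ be a curve with $[\gamma]\le\beta$ and $\|\gamma\|>2\beta$. If $E\subset[0,1]$ and $\operatorname{diam}\gamma(E)\le\varepsilon$, then $E$ meets at most $2q$ members of any family of disjoint intervals of length at least $\delta$.*

*Proof.* Suppose $E$ meets $2q+1$ of them. Using every other one, choose points $t_0<\dots<t_q$ of $E$ with gaps at least $\delta$. Let $P$ be the polynomial curve of degree at most $q$ with $P(t_i)=\gamma(t_i)$ for all $i$. Lagrange's formula, applied to $P-\gamma(t_0)$, gives $\|P\|\le C\varepsilon$ with $C=C(q,\delta)$.

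For a unit vector $e$, the function $u=\langle\gamma-P,e\rangle$ has $q+1$ zeros. By Rolle's theorem, each of $u',\dots,u^{(q)}$ has a zero. Since $P^{(q)}$ is constant, it follows that
$$\|u'\|_\infty\le\dots\le\|u^{(q)}\|_\infty\le[u]\le\beta .$$
Thus $\|\gamma-P\|\le\beta$ and $\|\gamma\|\le\beta+C\varepsilon$. For $\varepsilon=\beta/C$ this is a contradiction. ∎

## 3. Proof of Theorem 1

A *dyadic interval* is an interval $[i2^{-k},(i+1)2^{-k})\subset[0,1)$ with $i,k$ nonnegative integers. Two dyadic intervals are either nested or disjoint.

Let $N_n$ be the least integer with the following property: for every unit curve $\gamma$ in $M$, the interval $[0,1)$ has a partition into at most $N_n$ dyadic intervals on each of which $f^n\circ\gamma$ is unit. This number is finite by Lemma 1 and (1). Subdividing twice gives $N_{n+k}\le N_nN_k$, so the limit
$$w=\lim_{n\to\infty}\frac1n\log N_n\in[0,\infty)$$
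exists. Unit curves have length at most $1$, so $V_n\le N_n$. It therefore suffices, for the bound on $V_n$, to prove
$$w\le\max\{h,\lambda/r\}.$$
Since $h\ge0$, we may assume $w>\max\{0,\lambda/r\}$, and we must show $w\le h$. Fix $\mu$ with
$$\max\{0,\lambda\}<\mu<rw.$$

### Step 1. Constants

Choose $l\ge1$ with $\max_x\|Df^l_x\|<e^{l\mu}$. By Lemma 1 there is $c\in(0,1]$ such that $\|f^l\circ\gamma\|\le e^{l\mu}\|\gamma\|$ for all curves $\gamma$ in $M$ with $\|\gamma\|\le c$.

Let $p$ be a large multiple of $l$, and put $g=f^p$. Applying the last inequality $p/l$ times gives
$$\|\gamma\|\le ce^{-p\mu}\quad\Longrightarrow\quad g\circ\gamma\text{ is unit}.\tag{2}$$
Let $m=m(p)$ be the least power of $2$ with $2m^{-r}\le ce^{-p\mu}$. As $p\to\infty$,
$$\frac1p\log m\to\frac\mu r,\qquad\frac1p\log N_p\to w>\frac\mu r.\tag{3}$$
We take $p$ large enough that $m\le N_p$.

Let $\delta\le ce^{-p\mu}$ be a negative power of $2$. Let $\varepsilon$ be given by Lemma 2 for this $\delta$ and $\beta=m^{-r}$.

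### Step 2. The tree

Fix a unit curve $\sigma$ in $M$ and write $\sigma_j=g^j\circ\sigma$. We define partitions $\mathcal P_j$ of $[0,1)$ into dyadic intervals on which $\sigma_j$ is unit. Let $\mathcal P_0=\{[0,1)\}$. The *children* of $I\in\mathcal P_j$ are the maximal dyadic subintervals of $I$ on which $\sigma_{j+1}$ is unit. Let $\mathcal P_{j+1}$ consist of all these children.

By (1) and (2), $\sigma_{j+1}$ is unit on every dyadic subinterval of $I$ of length $\delta|I|$. So the children partition $I$, and each has length at least $\delta|I|$. They form the coarsest dyadic partition of $I$ on whose members $\sigma_{j+1}$ is unit, so there are at most $N_p$ of them.

Call a child of $I$ *long* if its length is at least $|I|/m$. Clearly $I$ has at most $m$ long children.

Fix $n\ge1$ and call the elements of $\mathcal P_n$ *leaves*. A leaf $I_n$ determines a chain $I_0\supset I_1\supset\dots\supset I_n$ with $I_j\in\mathcal P_j$. Its *type* is the set
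$$S=\{\,0\le j<n:\ I_{j+1}\text{ is a long child of }I_j\,\}.$$
Let $\ell(S)$ be the number of leaves of type $S$. Choosing the children one after another gives the first count:
$$\ell(S)\le m^{|S|}\,N_p^{\,n-|S|}.\tag{4}$$

### Step 3. The second count

We claim that
$$\ell(S)\le R_n(g,\varepsilon)\;m^{|S|+1}\,(2q)^n.\tag{5}$$

Fix a set $B$ that is $(n,\varepsilon)$-small for $g$. Let $T$ be the set of $t$ that lie in a leaf of type $S$ and satisfy $\sigma(t)\in B$. It suffices to show that $T$ meets at most $m^{|S|+1}(2q)^n$ leaves.

Cut each element of $\mathcal P_j$ into $m$ equal parts. This gives a dyadic partition $\mathcal Q_j$, and $\mathcal Q_{j+1}$ refines $\mathcal Q_j$. Let $\nu_j$ be the number of elements of $\mathcal Q_j$ that meet $T$. Then $\nu_0\le m$.

Let $j<n$, and suppose $J\in\mathcal Q_j$ contains a point $t\in T$. Let $I\in\mathcal P_j$ and $I'\in\mathcal P_{j+1}$ be the intervals containing $t$. Thus $J\subset I$ and $|J|=|I|/m$.

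*Case $j\in S$.* Here $|I'|\ge|J|$, so $J\subset I'$. Hence $J$ contains at most $m$ elements of $\mathcal Q_{j+1}$. Therefore $\nu_{j+1}\le m\,\nu_j$.

*Case $j\notin S$.* Here $I'\subsetneq J\subset I$. By the maximality of $I'$, the curve $\sigma_{j+1}$ is not unit on $J$. Put $\gamma=(\sigma_j)_J$. By (2),
$$\|\gamma\|>ce^{-p\mu}\ge2m^{-r}.$$
On the other hand, $\sigma_j$ is unit on $I$, so $[\gamma]\le m^{-r}$ by (1). The set $\sigma_j(T\cap J)$ lies in $g^j(B)$, so it has diameter at most $\varepsilon$. The elements of $\mathcal Q_{j+1}$ inside $J$ have length at least $\delta|I|/m=\delta|J|$. By Lemma 2, applied after rescaling $J$, at most $2q$ of them meet $T$. Therefore $\nu_{j+1}\le2q\,\nu_j$.

The two cases give $\nu_n\le m^{|S|+1}(2q)^n$. Since $\mathcal Q_n$ refines $\mathcal P_n$, this proves (5).

### Step 4. Comparing the counts

Fix $\theta\in(0,1)$. There are at most $2^n$ types. When $|S|\ge\theta n$ we use (4) and $m\le N_p$. Otherwise we use (5). The resulting bound on $\#\mathcal P_n$ does not depend on $\sigma$, so
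$$N_{pn}\le2^n\max\Bigl\{m^{\theta n}N_p^{(1-\theta)n},\ \ R_n(g,\varepsilon)\,m^{\theta n+1}(2q)^n\Bigr\}.$$
Take logarithms, divide by $n$, and let $n\to\infty$. Since $\lim\frac1n\log R_n(g,\varepsilon)\le ph$,
$$pw\le\log(4q)+\theta\log m+\max\bigl\{(1-\theta)\log N_p,\ ph\bigr\}.$$
Now divide by $p$ and let $p\to\infty$. By (3),
$$w\le\max\Bigl\{\theta\,\frac\mu r+(1-\theta)\,w,\ \ \theta\,\frac\mu r+h\Bigr\}.$$
The first entry is strictly less than $w$, because $\mu/r<w$. Hence $w\le h+\theta\mu/r$. Letting $\theta\to0$ gives $w\le h$, as required.

### Step 5. From lengths to the integral

Let $k=\dim M$. Rescaling small cubes in charts, we cover $M$ by the images of finitely many smooth embeddings $\phi:[0,1]^k\to M$ whose restrictions to all axis-parallel unit segments are unit curves. For each $\phi$ there is a constant $C_\phi$, independent of $n$, such that
$$\int_{\phi([0,1]^k)}\|Df^n_x\|\,dx\le C_\phi\sum_{i=1}^k\int_{[0,1]^k}|\partial_i(f^n\circ\phi)|\le C_\phi\,k\,V_n .$$
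The last inequality follows by integrating the $i$-th term in the $i$-th variable first. Summing over $\phi$ gives $a_n\le CV_n$. ∎

## 4. Proof of Theorem 2

Write $b_n=\max_{0\le k\le n}a_k$, and let $D(z,u)$ be the open ball of centre $z$ and radius $u$ in $M$. Choose $0<\rho\le\varepsilon/4$ with $2\rho$ less than the injectivity radius. Choose a finite set $Z$ such that the discs $D(z,\rho)$, $z\in Z$, cover $M$.

For $z\in Z$ and $0\le j<n$, pick radii $u_{z,j}$ independently and uniformly in $[\rho,2\rho]$. Consider the $\kappa=n\cdot\#Z$ embedded $C^1$ circles
$$\Gamma_{z,j}=f^{-j}\bigl(\partial D(z,u_{z,j})\bigr).$$

**The circles have few intersections.** Take distinct indices $(z,i)$ and $(z',j)$ with $k=j-i\ge0$. Define a Lipschitz map $\Phi:M\to\mathbb R^2$ by
$$\Phi(x)=\bigl(\operatorname{dist}(x,z),\ \operatorname{dist}(f^kx,z')\bigr).$$
Then $f^i$ maps $\Gamma_{z,i}\cap\Gamma_{z',j}$ bijectively onto $\Phi^{-1}(u_{z,i},u_{z',j})$. Almost everywhere, the two components of $\Phi$ have gradients of norm at most $1$ and $\|Df^k_x\|$ respectively. By the area formula,
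$$\mathbb E\,\#(\Gamma_{z,i}\cap\Gamma_{z',j})\le\rho^{-2}\int_{\mathbb R^2}\#\Phi^{-1}(y)\,dy=\rho^{-2}\int_M|\det D\Phi_x|\,dx\le\rho^{-2}a_k .$$
Let $X$ be the sum of these intersection numbers over all unordered pairs of distinct indices. We can fix the radii so that
$$X\le\kappa^2\rho^{-2}b_n .$$
In particular, the set $Y$ of points lying on at least two circles is finite.

**They cut out few regions.** Call the components of $M\setminus\bigcup\Gamma_{z,j}$ *faces*. Removing $Y$ cuts the circles into at most $\kappa+2X$ *edges*, each an open arc or a whole circle.

Near a point of an edge, the union of the circles is a single $C^1$ arc that divides a small disc into two halves. So at most two faces contain that point in their closure. This set of faces is locally constant along the edge, hence constant. Thus each edge meets the closures of at most two faces.

Conversely, the closure of every face meets an edge. Otherwise the face would be open and closed in $M\setminus Y$. A finite set does not disconnect a connected surface, so the face would contain all but finitely many points of a component of $M$. This is impossible, because every component contains a circle $\Gamma_{z,0}$.

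Hence there are at most $2\kappa+4X$ faces. Their closures cover $M$, since the circles are nowhere dense.

**Each region is small.** Let $F$ be a face and $0\le j<n$. The connected set $f^j(F)$ meets some $D(z,\rho)$ with $z\in Z$, and it avoids $\partial D(z,u_{z,j})$. It therefore lies in $D(z,2\rho)$. So $\operatorname{diam}f^j(\bar F)\le4\rho\le\varepsilon$, and $\bar F$ is $(n,\varepsilon)$-small.

We conclude that
$$R_n(f,\varepsilon)\le2\kappa+4\kappa^2\rho^{-2}b_n .$$
Since $\kappa=n\cdot\#Z$ and $b_n\ge a_0=\operatorname{area}(M)$, the right side is at most $C(M,\varepsilon)\,n^2b_n$. ∎

## 5. Proof of Theorem A

Assume $h\ge\lambda/r$.

**Case $h>0$.** Theorem 1 gives $\limsup\frac1n\log a_n\le h$, and hence $\limsup\frac1n\log b_n\le h$. Theorem 2 gives $\liminf\frac1n\log b_n\ge h$. So $\frac1n\log b_n\to h$, and it remains to pass from $b_n$ to $a_n$.

Put $L=\max\{1,\max_x\|Df_x\|\}$, so that $a_{k+1}\le La_k$. Fix $\eta>0$ and let $n'=\lfloor(1+\eta)n\rfloor$. Since $0<h<\infty$, we have $b_{n'}>b_n$ for all large $n$. Thus $b_{n'}=a_k$ for some $k$ with $n<k\le n'$, and
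$$b_n<a_k\le L^{\eta n}a_n .$$
Therefore $\liminf\frac1n\log a_n\ge h-\eta\log L$. Letting $\eta\to0$ proves the formula.

**Case $h=0$.** Here $\lambda\le0$. Put $L_n=\max_x\|Df^n_x\|$. Since $f^n$ is a diffeomorphism and $|\det Df^n_x|\le\|Df^n_x\|^2$,
$$\operatorname{area}(M)=\int_M|\det Df^n_x|\,dx\le L_na_n,\qquad a_n\le L_n\operatorname{area}(M).$$
Hence
$$0\le-\lambda\le\liminf_{n\to\infty}\frac1n\log a_n\le\limsup_{n\to\infty}\frac1n\log a_n\le\lambda\le0 .$$
The limit is $0=h$. ∎

## 6. Complements

Nothing in this section is needed for Theorem A.

**Lengths of curves.** Under the hypotheses of Theorem A, Theorems A and 1 give
$$h=\lim_{n\to\infty}\frac1n\log V_n .$$
This is the first formula of [Z, Theorem B] for the family of all curves of $C^r$ size at most $1$, as expected in a footnote there. Theorem 1 also gives the upper bound in all three formulas of that theorem as stated in [Z]. The matching lower bound for the growth of an individual curve is a known consequence of Pesin theory, which [Z] takes from Cogswell [C]. We do not reprove it.

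**Interval maps.** The formula of Theorem A also holds for $C^r$ maps of $[0,1]$ with $h>0$ and $h\ge\lambda/r$. This answers [Z, Question 5] for maps of positive entropy.

Indeed, Sections 2 and 3 apply to $M=[0,1]\subset\mathbb R$, with $G$ in Lemma 1 taken to be any compactly supported $C^r$ extension of $g$. In place of Theorem 2, cut $[0,1]$ into intervals on which the integral of $\sum_{k<n}|(f^k)'|$ is at most $\varepsilon$. This gives $R_n(f,\varepsilon)\le1+nb_n/\varepsilon$. The first case of Section 5 then applies unchanged.

**The value $r=\infty$.** A $C^\infty$ surface diffeomorphism with $h>0$ satisfies the hypothesis of Theorem A for large finite $r$, so the formula holds. If $h=0$, Theorem 1 gives $\frac1n\log\max\{1,a_n\}\to0$. The maximum with $1$ cannot be dropped in that case. For $z\mapsto2z$ on the unit Riemann sphere, direct integration gives $a_n=8\pi\,2^n\log(2^n)/(4^n-1)$, whose growth rate is $-\log2$.
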